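# A Short Proof of the Dual-System Thinking Characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masatlioglu and Vu (2026) characterize the Dual-System Thinking (DST) model, a mixture of preference maximization and a Luce rule, by five axioms. We give a short, self-contained proof of their theorem, under the same axioms and on the same domain of menus. The proof rests on one observation: the terms summed in the fifth axiom are the choice probabilities of the Luce component. The axioms then say that certain deletions from a menu act on this component by conditioning, so its weights can be read off as odds. No system of equations has to be solved. The argument also reduces two of the axioms to an irredundant list of conditions on pairs and triples.

## 1. Introduction

Psychologists often describe a decision as the product of two processes, an intuitive System 1 and a deliberate System 2 (Kahneman, 2003). Masatlioglu and Vu (2026), henceforth MV, turn this description into a model of random choice. System 1 follows the rule of Luce (1959) with weights $w$. System 2 maximizes a preference $\succ$ and decides with probability $\alpha$. An alternative $x$ is thus chosen from a menu $S$ with probability

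$$
\rho(x,S)=(1-\alpha)\underbrace{\frac{w(x)}{\sum_{y\in S}w(y)}}_{\text{System 1}}+\alpha\,\underbrace{\mathbb 1(x\text{ is }\succ\text{-best in }S)}_{\text{System 2}} .
$$

MV's main theorem states that five axioms describe this model exactly. Their proof proposes a formula for $w$ and verifies it menu by menu, solving simultaneous equations for binary menus and again for each larger menu. We instead remove System 2 from the data before looking for $w$. What remains has a very simple structure, and this has two consequences.

First, the proof becomes short. Three of the axioms say that a certain list of observable numbers is a probability distribution with full support. Another identifies this distribution as the data with System 2 removed, and says that deleting an inferior alternative preserves its odds. The Luce form then follows from a single chain of equal ratios. We prove both directions of the theorem and use no outside result.

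Second, the proof shows which parts of the axioms do the work. Given the other three axioms, the fifth is needed only on triples that contain the best alternative, and strict regularity only in one instance.

Section 2 presents the model and the theorem. Section 3 weakens the axioms. Section 4 discusses earlier work, and Section 5 concludes. Complete proofs are in the appendix.

## 2. Model

The definitions and axioms in this section are MV's. The set $X$ of alternatives is finite, with $|X|\ge3$. Choices are observed on a family $\mathcal D$ of nonempty subsets of $X$, called menus. This family contains every three-element set and is closed under taking nonempty subsets. It need not contain $X$. A *random choice function* $\rho$ assigns to each $S\in\mathcal D$ a probability distribution $\rho(\cdot,S)$ on $S$.

We abbreviate $S\setminus\{y\}$ to $S\setminus y$ and $\sum_{x\in S}w(x)$ to $w(S)$. For a linear order $\succ$, the best and worst members of $S$ are $b_\succ(S)$ and $l_\succ(S)$.

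**Definition 1.** A *DST representation* of $\rho$ consists of a number $\alpha\in(0,1)$, a linear order $\succ$ on $X$, and weights $w\colon X\to(0,\infty)$ such that

$$
\rho(x,S)=(1-\alpha)\frac{w(x)}{w(S)}+\alpha\,\mathbb 1\bigl(x=b_\succ(S)\bigr)\qquad\text{for all }x\in S\in\mathcal D .
$$

With $\gamma=1/(1-\alpha)$, the definition asks for some $\gamma>1$ such that

$$
\gamma\rho(x,S)=\frac{w(x)}{w(S)}+(\gamma-1)\,\mathbb 1\bigl(x=b_\succ(S)\bigr)\qquad\text{for all }x\in S\in\mathcal D. \tag{1}
$$

### 2.1 Identifying the Preference

The preference is inferred from the way a third alternative moves the odds between two others. For positive $\rho$ and distinct $x,y,z$, let

$$
D_{xy,z}=\frac{\rho(x,\{x,y,z\})}{\rho(y,\{x,y,z\})}-\frac{\rho(x,\{x,y\})}{\rho(y,\{x,y\})}.
$$

Call the ordered triple $(x,y,z)$ *revealing* if $D_{xy,z}>0$, $D_{yz,x}<0$ and $D_{zx,y}<0$. The *revealed preference* $\succ_R$ consists of the comparisons $x\succ_R y$, $y\succ_R z$ and $x\succ_R z$, taken over all revealing triples $(x,y,z)$.

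Swapping $x$ and $y$ reverses the sign of $D_{xy,z}$. Thus, in a revealing triple, the first entry gains in odds against both of the others, and the second entry gains against neither. In particular, three alternatives have at most one revealing ordering.

### 2.2 Behavioral Characterization

The first three axioms are qualitative.

**Axiom 1 (Positivity).** Whenever $x\in S\in\mathcal D$, we have $\rho(x,S)>0$.

**Axiom 2 (Rationality).** The relation $\succ_R$ is a linear order on $X$.

**Axiom 3 (Strict Regularity).** For distinct $x,y\in S\in\mathcal D$, we have $\rho(x,S)<\rho(x,S\setminus y)$.

The other two concern the relative gain to $x$ from the deletion of $y$,

$$
A(x,y,S)=1-\frac{\rho(x,S)}{\rho(x,S\setminus y)},\qquad x\ne y,\quad x,y\in S\in\mathcal D .
$$

**Axiom 4 (Constant Proportional Gain).** There is a real number $\gamma$ such that $A(x,y,S)=\gamma\rho(y,S)$ for every $S\in\mathcal D$ and all distinct $x,y\in S\setminus b_{\succ_R}(S)$.

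**Axiom 5.** For every $S\in\mathcal D$ with $|S|\ge3$,

$$
\sum_{y\in S}A\bigl(l_{\succ_R}(S\setminus y),y,S\bigr)=1 .
$$

**Theorem 1 (Masatlioglu and Vu, 2026, Theorem 1).** *Axioms 1–5 are necessary and sufficient for a random choice function to have a DST representation.*

Our proof, in Appendix A.1, solves (1) for the would-be Luce component. With $\gamma$ taken from Axiom 4, this component is

$$
p(x,S)=\gamma\rho(x,S)-(\gamma-1)\,\mathbb 1\bigl(x=b_{\succ_R}(S)\bigr). \tag{2}
$$

The numbers $p(\cdot,S)$ sum to one. We twice use the fact that two vectors with the same sum, if they agree in all coordinates but one, are equal. The first use shows that $p(y,S)$ is the $y$-th term of Axiom 5, and hence is positive. The second shows that $p(\cdot,S\setminus y)$ is $p(\cdot,S)$ conditioned on $S\setminus y$, provided that $y$ is not best or $S$ is a triple. These deletions are enough to make $p$ a Luce rule.

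## 3. Generalization: Fewer Conditions

Axioms 3 and 5 restrict menus of every size. The proof of Theorem 1 needs only a small part of each.

**Proposition 3.1.** *Suppose $\rho$ satisfies Axioms 1, 2 and 4, and let $t=b_{\succ_R}(X)$. Then $\rho$ has a DST representation if and only if:*

*(i) $A(z,t,T)+A(z,y,T)+A(y,z,T)=1$ for every $T=\{t,y,z\}$ with $t\succ_R y\succ_R z$;*

*(ii) $\rho(z,T)<\rho(z,\{y,z\})$ for at least one such $T$.*

*The equivalence fails if we omit (ii), or any one of the $\binom{|X|-1}{2}$ equations in (i).*

## 4. Literature Review

Our argument draws on three lines of work: (1) the original proof, (2) the conditioning view of the Luce model, and (3) decompositions and minimal tests of choice data.

To our knowledge, MV's Appendix G.2 is the only earlier proof of Theorem 1. It first shows that a family of menu-specific constants all equal $\gamma$, then defines the weights by an explicit formula and checks that the formula makes sense. It treats binary menus by solving three simultaneous equations, and larger menus by an induction that solves two more at each stage. Positivity of the best alternative's weight needs a separate argument at the end.

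Two of our ingredients come from that proof. The summation in our Step 1 is the one in their Lemma G.1, and the sign test in our Step 4 is theirs. Our contribution is to read the terms of Axiom 5 as the probabilities (2) and to derive the conditioning identity for them. This replaces the menu-specific constants, the checks on the weights, and both systems of equations.

The link between conditioning and the Luce form is classical (Luce, 1959). Cerreia-Vioglio et al. (2021) develop it in terms of the conditional probability systems of Rényi (1955). Measuring weights as odds against a fixed alternative, as we do in Step 3, is the standard device of that literature. We give the argument in full because the axioms directly provide conditioning only for some deletions.

Finally, Apesteguia and Ballester (2021) split choice data into a part generated by a model and a residual in order to measure fit. Formula (2) is a split of this kind. Rodrigues-Neto, Ryan and Taylor (2025) find minimal sets of equations that guarantee a Luce representation, and Proposition 3.1 is a counterpart for the DST model.

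## 5. Conclusion

The DST axioms describe a Luce rule that becomes visible once the extra probability on the best alternative is removed. Axiom 4 gives conditioning among menus with the same best alternative, and Axiom 5 connects menus with different best alternatives. Axioms 1 and 3 keep the weights positive. Axiom 2 supplies the order and ensures that System 2 has positive weight.

## References

Apesteguia, J., and M. A. Ballester (2021): "Separating Predicted Randomness from Residual Behavior," *Journal of the European Economic Association*, 19, 1041–1076.

Cerreia-Vioglio, S., P. O. Lindberg, F. Maccheroni, M. Marinacci, and A. Rustichini (2021): "A Canon of Probabilistic Rationality," *Journal of Economic Theory*, 196, 105289.

Kahneman, D. (2003): "Maps of Bounded Rationality: Psychology for Behavioral Economics," *American Economic Review*, 93, 1449–1475.

Luce, R. D. (1959): *Individual Choice Behavior: A Theoretical Analysis*, New York: Wiley.

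Masatlioglu, Y., and T. P. Vu (2026): "Decision Making under Dual-System Thinking," arXiv:2605.27698.

Rényi, A. (1955): "On a New Axiomatic Theory of Probability," *Acta Mathematica Academiae Scientiarum Hungaricae*, 6, 285–335.

Rodrigues-Neto, J. A., M. Ryan, and J. Taylor (2025): "Cycle Conditions for 'Luce Rationality'," *Journal of Mathematical Economics*, 117, 103094.

# Appendix

## A. Omitted Proofs

### A.1 Proof of Theorem 1

We drop the subscripts on $b$ and $l$. Both directions use the following calculation. Suppose $\rho$ is positive and (1) holds with $w>0$ and some $\gamma>0$. In a menu $S$, the odds of the best alternative $x$ against another alternative $y$ are $[w(x)+(\gamma-1)w(S)]/w(y)$. The odds between two non-best alternatives are the ratio of their weights. Hence, for $x\succ y\succ z$,

$$
D_{xy,z}=(\gamma-1)\frac{w(z)}{w(y)},\qquad
D_{xz,y}=(\gamma-1)\frac{w(y)}{w(z)},\qquad
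D_{yz,x}=-(\gamma-1)\frac{w(y)+w(z)}{w(z)}. \tag{3}
$$

**Necessity.** Let (1) hold with $\gamma>1$. Axiom 1 is immediate. Deleting an alternative other than $x$ strictly raises the first term on the right of (1) and cannot lower the second, which gives Axiom 3.

By (3), every $\succ$-decreasing triple is revealing. No other ordering of the same three alternatives is revealing, and every pair lies in a triple. So $\succ_R$ equals $\succ$, which gives Axiom 2.

Finally, if $x\in S\setminus y$ is not best in $S\setminus y$, then it is not best in $S$ either, and

$$
A(x,y,S)=1-\frac{w(S\setminus y)}{w(S)}=\frac{w(y)}{w(S)} .
$$

For $y\ne b(S)$ this equals $\gamma\rho(y,S)$, which gives Axiom 4. Taking $x=l(S\setminus y)$ and summing over $y$ gives Axiom 5.

**Sufficiency.** Assume Axioms 1–5. Let $\succ$ be $\succ_R$, take $\gamma$ from Axiom 4, and define $p$ by (2). Then $p(\cdot,S)$ sums to one, and $p(x,S)=\gamma\rho(x,S)$ for $x\neq b(S)$.

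***Step 1: The terms of Axiom 5 are the numbers $p(y,S)$.*** For $y\in S\in\mathcal D$ with $|S|\ge3$, we claim that

$$
p(y,S)=A\bigl(l(S\setminus y),y,S\bigr). \tag{4}
$$

For $y\neq b(S)$, this is Axiom 4. By Axiom 5, both sides sum to one over $y\in S$, so (4) holds for $y=b(S)$ as well. Axioms 1 and 3 now give $0<p(y,S)<1$.

***Step 2: Deletion is conditioning.*** Let $y\in S\in\mathcal D$ with $|S|\ge3$, and suppose that $y\ne b(S)$ or $|S|=3$. We claim that

$$
p(x,S)=\bigl(1-p(y,S)\bigr)\,p(x,S\setminus y)\qquad\text{for all }x\in S\setminus y. \tag{5}
$$

First let $x\ne b(S\setminus y)$, so that $x$ is best in neither menu. Then $A(x,y,S)=p(y,S)$. This is Axiom 4 if $y\neq b(S)$, and it is (4) if $|S|=3$, since then $x=l(S\setminus y)$. Multiplying the identity $\rho(x,S)=(1-A(x,y,S))\rho(x,S\setminus y)$ by $\gamma$ gives (5).

Both sides of (5) sum to $1-p(y,S)$ over $x\in S\setminus y$, so (5) also holds for $x=b(S\setminus y)$.

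Every pair arises by deleting an alternative from a triple, so (5) shows that $p$ is positive on pairs too. On singletons, $p=1$. Thus $p>0$ on every menu, and the deletions in (5) preserve odds under $p$.

***Step 3: $p$ is a Luce rule.*** Fix any $t\in X$ and set

$$
w(x)=\frac{p(x,\{x,t\})}{p(t,\{x,t\})}>0\qquad\text{for all }x\in X .
$$

Given $S\in\mathcal D$, let $b=b(S)$, take $x\in S\setminus b$, and let $T=\{x,b,t\}$, a pair or a triple. Then

$$
\frac{p(x,S)}{p(b,S)}=\frac{p(x,\{x,b\})}{p(b,\{x,b\})}=\frac{p(x,T)}{p(b,T)}=\frac{w(x)}{w(b)} .
$$

For the first equality, delete the other members of $S$ one at a time; none of them is best. The last two hold because odds in $T$ equal odds in its pairs. In particular, $p(x,T)=w(x)p(t,T)$ and $p(b,T)=w(b)p(t,T)$.

So $p(\cdot,S)$ is proportional to $w$. Since it sums to one, $p(x,S)=w(x)/w(S)$ for all $x\in S$. By (2), this is (1).

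***Step 4: $\gamma>1$.*** For a non-best $y\in S$ we have $\gamma\rho(y,S)=p(y,S)>0$, so $\gamma>0$. By Axiom 2, $\succ_R$ is nonempty, so some triple $(x,y,z)$ is revealing. It satisfies $x\succ y\succ z$ and $D_{xy,z}>0$, and (3) gives $\gamma>1$.

Hence $(1-1/\gamma,\succ,w)$ is a DST representation of $\rho$. $\blacksquare$

### A.2 Proof of Proposition 3.1

Necessity follows from Theorem 1. For sufficiency, define $p$ by (2). Steps 1 and 2 establish (4) and (5) for $|S|\ge3$ whenever $y\ne b(S)$ or $S$ is a triple containing $t$, with (i) in place of Axiom 5. In these cases $p(y,S)<1$ by (4) and Axiom 1, so the deletion preserves the sign of $p$. Step 3, run with this $t$, uses no other deletions, and Step 4 is unchanged. It therefore suffices to show that $p>0$.

Take $T=\{t,y,z\}$ as in (ii). By (4), $p(t,T)=A(z,t,T)\in(0,1)$. Since $1-p(t,T)=\gamma[\rho(y,T)+\rho(z,T)]$, we get $\gamma>0$. So $p$ is positive at all non-best alternatives.

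For distinct $u,v\neq t$, (5) shows that $p(t,\{t,u\})$, $p(t,\{t,u,v\})$ and $p(t,\{t,v\})$ have the same sign. This sign is thus common to all $u,v$, and it is positive because $p(t,T)>0$. Hence $p$ is positive on every triple containing $t$. Every pair lies in such a triple, so $p$ is positive on pairs. Deleting non-best alternatives until a pair remains then gives $p(b(S),S)>0$ for every larger menu $S$.

***Condition (ii) cannot be omitted.*** Fix a linear order with best element $t$. On non-singleton menus, define $\rho$ by (1) with $\gamma=2$, $w(t)=0$ and $w(x)=1$ for $x\ne t$. This $\rho$ is positive. The necessity calculations for Axioms 2, 4 and 5 divide only by weights of non-best alternatives and by total weights of non-singleton menus, so they remain valid. But $\rho(z,\{t,y,z\})=\tfrac14=\rho(z,\{y,z\})$ whenever $t\succ y\succ z$. Axiom 3 fails, so there is no DST representation.

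***No equation in (i) can be omitted.*** Start from any DST representation, and fix $y,z$ with $t\succ y\succ z$. In the menus whose best element is $y$, and only there, replace $w(z)$ by $w(z)+\varepsilon$, where $\varepsilon>0$.

Axiom 1 still holds. For small $\varepsilon$, the finitely many strict inequalities behind Axioms 2 and 3 persist, so $\succ_R$ is unchanged and (ii) holds. Axiom 4 holds with the same $\gamma$, because deleting a non-best alternative does not change which weights are in use.

The equation in (i) for $\{t,u,v\}$ involves only menus containing $t$, which are unaffected, and the pair $\{u,v\}$. It is therefore unchanged unless $\{u,v\}=\{y,z\}$. In that case the term $A(z,t,T)$ changes while the other two do not. Exactly one equation fails, and by Theorem 1 there is no DST representation. $\blacksquare$
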